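\documentclass[12pt]{extarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pD}{{}^p\!D^{\geq 0}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}

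\title{\bf Euler Stratifications and Good Reduction\\ of Very Affine Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We prove a N\'eron--Ogg--Shafarevich criterion for hypersurfaces in algebraic tori, in every dimension and with arbitrary singularities. Over a discretely valued field, a Laurent polynomial with full-dimensional Newton polytope is integral and keeps its Euler characteristic under reduction if and only if the Kummer covers of its complement have unramified cohomology. This rests on a theory of Euler stratifications over any Noetherian base. The signed Euler characteristic of a very affine family is semicontinuous and drops in pure codimension one. Where it is constant, all compactly supported cohomology sheaves are locally constant, unless a subtorus preserves a component of the generic fiber. No compactification is assumed, and the coefficients may be wildly ramified.
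\end{abstract}

\section{Introduction}

A Laurent polynomial $f$ in $d$ variables defines a smooth very affine variety
\begin{equation}\label{eq:Xf}
X_f \, = \, \Gm^d \setminus V(f) \, \simeq \, \{ (x,y) \in \Gm^{d+1} \, : \, y = f(x) \}.
\end{equation}
Over $\C$, the signed Euler characteristic $e(f) = (-1)^d \chi(X_f)$ is a maximum likelihood degree \cite{Huh} and a number of master integrals \cite{FMT}. Telen and Wiesmann \cite{TW} stratify families of polynomials by this integer, and they ask how the strata compare with the loci where the topology changes. We study how much of the cohomology of a family is controlled by $e(f)$, and we allow the characteristic of the ground field to vary.

The basic case is a discrete valuation ring $R$ with fraction field $K$. We fix a prime $\ell$ which is invertible in $R$, and write $\bar f$ for the reduction of a polynomial with coefficients in $R$. A Galois representation of $K$ is \emph{unramified} if the inertia group acts trivially.

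\begin{example}[$d=1$]\label{ex:intro}
Let $f = (x-1)(x-a)$ with $a \in K \setminus \{0,1\}$, so that $e(f) = 2$. The reduction $\bar f$ exists and has $e(\bar f) = 2$ precisely when $a$ and $1-a$ are units of $R$. The cohomology of $X_f$ does not see this condition: it is unramified for every $a$. To detect it, one passes to the curves $y^n = (x^n-1)(x^n-a)$, where $n$ is a power of $\ell$.
\end{example}

In general, the \emph{Kummer covers} of $X_f$ are the smooth varieties
\begin{equation}\label{eq:Yn}
Y_n \, = \, \{ (x,y) \in \Gm^{d+1} \, : \, y^n = f(x_1^n, \ldots, x_d^n) \},
\end{equation}
where $n$ is invertible. Our main result says that, for every $f$ with $d$-dimensional Newton polytope,
\begin{equation}\label{eq:NOS}
\begin{matrix} f \text{ has coefficients in } R \\ \text{and } e(\bar f) = e(f) \end{matrix}
\quad \Longleftrightarrow \quad
\begin{matrix} H^d_c(Y_{n,\overline K}, \Q_\ell) \text{ is unramified} \\ \text{for all powers } n \text{ of } \ell. \end{matrix}
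\end{equation}
When this holds, each $Y_n$ has the same $\Z_\ell$-cohomology as its reduction, in all degrees. Nothing is assumed about the singularities of $V(f)$ or $V(\bar f)$, in the torus or at infinity.

The model for \eqref{eq:NOS} is the N\'eron--Ogg--Shafarevich criterion for abelian varieties \cite{ST}. Oda \cite{Oda} and Tamagawa \cite{Tam} proved an analog for hyperbolic curves using the pro-$\ell$ fundamental group; see \cite{AI} for covers of punctured lines. In higher dimension there are criteria for some special classes, such as K3 surfaces \cite{CLL,LM} and polycurves \cite{Nag}. For hypersurfaces, the cohomology of the hypersurface itself is not enough, as Friedman showed for quintic surfaces \cite{Fri}. When $f$ defines a smooth projective hypersurface transversal to the coordinate simplex, \eqref{eq:NOS} is a criterion for smooth and transversal reduction (Corollary \ref{cor:smooth}).

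\begin{example}[$d=2$]\label{ex:conics}
Let $f = z_0 + z_1x_1 + z_2x_2 + z_3x_1^2 + z_4x_1x_2 + z_5x_2^2$, and set
\begin{align*}
\Delta \, = \, {} & z_0z_3z_5\,(z_1^2-4z_0z_3)(z_2^2-4z_0z_5)(z_4^2-4z_3z_5) \\
& \cdot (4z_0z_3z_5 - z_0z_4^2 - z_1^2z_5 + z_1z_2z_4 - z_2^2z_3).
\end{align*}
Over every field, $e(f) = 4$ if and only if $\Delta(z) \neq 0$. For such $z \in K^6$, the surfaces $Y_{\ell^r}$ all have unramified cohomology if and only if $z \in R^6$ and $\Delta(z)$ is a unit.
\end{example}

The implication from left to right in \eqref{eq:NOS} is a case of a general theorem on very affine families: if the Euler characteristic is constant, then so is every cohomology group, apart from one necessary exception. For sheaves on families of smooth curves this is the theorem of Deligne and Laumon \cite{Lau}. In higher dimension, the usual way to obtain such a conclusion is through a relative normal crossings compactification and tame ramification. We use neither.

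Over $\C$, semicontinuity of $e(f)$ is proved in \cite[Theorem 3.1]{FMT} and \cite[Section 5]{TW} by counting critical points. The locus where it drops is the \emph{Euler discriminant}, a name due to Esterov \cite{Est}, who studied it under a genericity assumption. The closest earlier work is that of Matsubara-Heo \cite{MH}. For families over a smooth complex variety, he shows that the Euler discriminant has pure codimension one, and that it is the singular locus of the twisted cohomology with generic exponents. We extend purity to singular bases and to all characteristics. We also treat all exponents, including the untwisted case, where cohomology lives in many degrees and jumps could a priori cancel in the alternating sum.

Our tool is the Mellin transform of Gabber and Loeser \cite{GL}, taken with coefficients modulo $\ell$. It turns a very affine variety into one module over a power series ring. The rank of this module is the signed Euler characteristic, and its minimal free resolution gives the cohomology. We show that the module is torsion-free and that specialization makes it surject onto the module of the special fiber. Equal ranks then force an isomorphism.

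\paragraph{Contributions and outline.}
Section \ref{sec:2} defines very affine families and gives first examples. Section \ref{sec:3} constructs the module and proves that it is torsion-free (Theorem \ref{thm:module}). Section \ref{sec:4} proves semicontinuity, purity and local constancy over any Noetherian base (Theorem \ref{thm:family}). Section \ref{sec:5} proves the criterion \eqref{eq:NOS} (Theorem \ref{thm:NOS}). Section \ref{sec:6} contains applications to integral Euler discriminants, smooth hypersurfaces, lifting to characteristic zero, Feynman integrals and exponential sums.

\section{Definitions and first examples}\label{sec:2}

Let $\FF$ be a finite field of characteristic $\ell$, and assume that $\ell$ is invertible on all schemes. Cohomology is \'etale cohomology. A \emph{local system} is a locally constant sheaf of $\FF$-vector spaces of constant finite rank. For a variety $X$ of pure dimension $d$ over an algebraically closed field and a local system $\F$ on $X$, we set
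\[ e(X,\F) \, = \, \sum_i (-1)^{i-d} \dim_\FF H^i_c(X,\F). \]
For constant coefficients we write $e(X)$. This number does not depend on $\ell$: one spreads out, reduces to a finite field and reads it off from the zeta function. Over $\C$ it is the signed topological Euler characteristic. We write $T = \Gm^N$, and we extend sheaves on closed subschemes of $T$ by zero.

\begin{definition}\label{def:family}
A \emph{very affine family} of dimension $d$ over a Noetherian scheme $Z$ is a closed subscheme $\X \subset T \times Z$ such that $\pi : \X \to Z$ is flat and its fibers are local complete intersections of pure dimension $d$. Empty fibers are allowed. We denote a geometric fiber over $z \in Z$ by $X_z$. Given a local system $\F$ on $\X$, we set $e(z) = e(X_z,\F)$ and
\[ Z_k \, = \, \{ z \in Z \, : \, e(z) = k \}, \qquad Z_{\leq k} \, = \, \{ z \in Z \, : \, e(z) \leq k \}. \]
The sets $Z_k$ are the \emph{Euler strata}. If $Z$ is irreducible with generic point $\eta$, the \emph{Euler discriminant} is $\nabla = \{ z \in Z : e(z) \neq e(\eta) \}$.
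\end{definition}

The Euler strata are constructible because the sheaves $R^i\pi_!\F$ are. Locally, $\X$ is cut out in $T \times Z$ by $N-d$ equations. Any Laurent polynomial $f$ with coefficients in $\mathcal{O}(Z)$ defines, by \eqref{eq:Xf}, a smooth very affine family $\X_f$ with $N = d+1$.

The next example shows the exception mentioned in the Introduction. A similar one appears in \cite[Section 2]{TW}.

\begin{example}
Let $d = 2$ and $f = (x_1-1)(x_1-z)$. Each fiber of $\X_f$ is the product of a curve with $\Gm$, so $e(z) = 0$ for all $z$. The Betti numbers drop at $z = 0$ and $z = 1$.
\end{example}

\begin{definition}\label{def:essential}
Let $X \subset T$ be closed of pure dimension $d$ over an algebraically closed field. We call $X$ \emph{essential} if no irreducible component of $X$ is stable under a one-dimensional subtorus. We call a pair $(X,\F)$ \emph{essential} if, for every one-dimensional subtorus $H$ with quotient map $q : T \to T/H$, the support of $R^2q_!\F$ has dimension at most $d-2$.
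\end{definition}

If $X$ is essential, then so is $(X,\F)$ for every $\F$. Indeed, $R^2q_!\F$ is supported on the closed set $W \subset T/H$ of points whose entire fiber lies in $X$. The components of $q^{-1}(W) \subset X$ are $H$-stable, so they have dimension less than $d$. We will see that $X_f$ is essential whenever $e(f) \neq 0$ (Corollary \ref{cor:positive}).

In positive characteristic, the singularities can change a great deal along an Euler stratum.

\begin{example}
In characteristic $p \geq 5$, let $f = (x_2-1)^p - (x_1+1)^3 - z(x_1+1)$. The curve $V(f)$ is given by $x_2^p = 1 + (x_1+1)^3 + z(x_1+1)$. For $z$ in a neighborhood of $0$, the right side has three distinct nonzero roots. Hence $V(f)$ is universally homeomorphic to $\Gm$ minus three points, and $e(f) = 3$. For general $z$ the curve has two singular points, given by $3(x_1+1)^2 + z = 0$. They merge into a triple point at $z = 0$.
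\end{example}

\section{Kummer towers}\label{sec:3}

In this section the base is an algebraically closed field or, more generally, a strictly local scheme. We fix a generator of $\Z_\ell(1)$. The power maps $\rho_{\ell^r} : T \to T$ form a tower of \'etale covers with Galois group $G = \Z_\ell^N$. This group contains the cocharacter lattice $\Z^N$. We write $[\gamma]$ for the element of the group ring given by $\gamma \in G$, and set
\[ \Lambda \, = \, \FF[[G]] \, = \, \FF[[t_1, \ldots, t_N]], \qquad t_i = [\varepsilon_i] - 1, \]
where $\varepsilon_1, \ldots, \varepsilon_N$ is the standard basis. A discrete $G$-module $V$ of $\ell$-power torsion defines a sheaf $\K_V$ on $T$. Since $G$ is abelian, it acts on this sheaf. The module $C(G,\FF)$ of locally constant functions is the injective hull of the $\Lambda$-module $\FF$. Its sheaf is
\[ \J \, = \, \K_{C(G,\FF)} \, = \, \varinjlim_r \, (\rho_{\ell^r})_* \FF . \]
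We denote $\FF$-linear duals by $(\cdot)^\vee$. The dual of a discrete $\Lambda$-module is a profinite $\Lambda$-module.

\begin{theorem}\label{thm:module}
Let $X \subset T$ be a closed local complete intersection of pure dimension $d$ over an algebraically closed field. Let $\F$ be a local system on $X$, and set $M = H^d_c(X,\F \otimes \J)^\vee$.
\begin{enumerate}
\item[(i)] We have $H^i_c(X,\F\otimes \J) = 0$ for $i \neq d$.
\item[(ii)] The $\Lambda$-module $M$ is finitely generated of rank $e(X,\F)$. There are natural isomorphisms $\Tor_j^\Lambda(M,\FF) \simeq H_c^{d+j}(X,\F)^\vee$.
\item[(iii)] If $(X,\F)$ is essential, then $M$ is torsion-free.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are the exactness theorem of Gabber and Loeser \cite[Theorem 3.4.1]{GL}; see \cite{LMW} for complex tori and \cite{BSS} for a similar tower over abelian varieties. The relation between torsion and subtori, and the generic agreement of $H_c^*$ with $H^*$, also go back to \cite{GL}. We need these facts modulo $\ell$, and one of them over a valuation ring, so we give proofs.

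\begin{lemma}\label{lem:vanishing}
Let $\cG$ be a sheaf of $\FF$-vector spaces on $T$, over an algebraically closed field. If $\cG$ is supported on a closed set $W$ of dimension at most $a$, then $H^i_c(T,\cG \otimes \J) = 0$ for $i > a$.
\end{lemma}

\begin{proof}
We first show that $H^2_c(\Gm,\cG \otimes \J) = 0$ when $N = 1$. By a limit argument we may assume that $\cG$ is constructible, hence locally constant on a dense open set $U$. Then $H^2_c$ is the space of coinvariants of $\pi_1(U)$ on a stalk of $\cG \otimes \J$. The map $\pi_1(U) \to G$ is onto, so some element of $\pi_1(U)$ acts trivially on $\cG$ and has image $\gamma \neq 0$ in $G$. The nonzero element $[\gamma]-1$ of the domain $\Lambda$ acts surjectively on the injective module $C(G,\FF)$. Thus the coinvariants vanish.

We now use induction on $N$, the case $N = 0$ being clear. Let $q : T \to T'$ forget the last coordinate. Write $\J = q^*\J' \otimes \J''$, where $\J'$ is the analogous sheaf on $T'$ and $\J''$ comes from the last factor. By the first paragraph, $R^bq_!(\cG \otimes \J'') = 0$ for $b \geq 2$. For $b = 1$, this sheaf is supported on the closed set of points whose entire fiber lies in $W$. That set has dimension at most $a-1$. For $b = 0$, it is supported on the closure of $q(W)$. The claim follows from the projection formula and the Leray spectral sequence.
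\end{proof}

From now on, a \emph{trait} is the spectrum of a complete discrete valuation ring with algebraically closed residue field.

\begin{lemma}\label{lem:boundary}
Let $S$ be a trait or the spectrum of an algebraically closed field. Let $X \subset T \times S$ be closed, with projection $\pi : X \to S$, and let $X' \to X$ be finite, \'etale and surjective. There are nonzero $\gamma_1, \ldots, \gamma_m \in \Z^N$, possibly repeated, such that $\theta = \prod_j ([\gamma_j]-1)$ annihilates the cohomology of
\[ B(X,\K) \, = \, \mathrm{cone}\big( R\Gamma(S,R\pi_!\K) \longrightarrow R\Gamma(X,\K) \big) \]
for every sheaf $\K$ with $G$-action on $X$ whose pullback to $X'$ is of the form $\K_V$.
\end{lemma}

\begin{proof}
We define $B(Y,\cdot)$ in the same way for any $Y$ which is proper over $T \times S$. Call such a $Y$ \emph{good} if it is dense and open in a regular proper $S$-scheme $\overline Y$, and $D = \overline Y \setminus Y$ is contained in a strict normal crossings divisor.

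Let $Y$ be good. The open subset of $\overline Y$ on which all coordinates $x_i$ of $T$ are units maps to $T \times S$. It contains $Y$ as a dense subscheme which is proper over $T \times S$, so it equals $Y$. Hence $D$ is itself a strict normal crossings divisor, and each component $D_j$ has a nonzero vector of vanishing orders
\[ \gamma_j \, = \, (\mathrm{ord}_{D_j} x_1, \ldots, \mathrm{ord}_{D_j} x_N). \]
With $\iota : Y \to \overline Y$ the inclusion, we have $B(Y,\K_V) = R\Gamma(D, R\iota_*\K_V)$.

Consider a geometric point of $D$ lying exactly on $D_1, \ldots, D_r$. Let $U$ be the complement of $D$ in the strict localization of $\overline Y$ at that point. By absolute purity \cite[Expos\'e XVI, \S 3.1]{ILO}, $H^*(U,\Z/\ell)$ is the exterior algebra on the Kummer classes of local equations of the $D_j$. The same holds after adjoining $\ell$-power roots of these equations, so the tower of all such roots is acyclic. Units have $\ell$-power roots in a strictly local ring. Therefore the stalk of $R\iota_*\K_V$ is the group cohomology $R\Gamma(\Z_\ell^r,V)$, where the $j$-th generator acts as $[\gamma_j]$. A group acts trivially on its own cohomology, so $[\gamma_1]-1$ annihilates the cohomology of this stalk. It follows that each cohomology group of $B(Y,\K_V)$ is annihilated by a power of $\prod_j([\gamma_j]-1)$, the product being over all components of $D$. The power does not depend on $V$.

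By de Jong's theorems \cite[Theorems 4.1 and 6.5]{dJ}, every scheme proper over $X$ is the image of a good one under a proper map. The inductive construction in \cite[\S 6.2]{Del} then gives a proper hypercover $Y_\bullet \to X$ by good schemes, such that $Y_0 \to X$ factors through $X'$. Cohomological descent yields a $G$-equivariant first quadrant spectral sequence
\[ E_1^{a,b} \, = \, H^b B(Y_a,\K) \ \Longrightarrow \ H^{a+b}B(X,\K). \]
The pullback of $\K$ to each $Y_a$ is of the form $\K_V$. The abutment vanishes above a degree which does not depend on $\K$. Hence finitely many terms $E_1^{a,b}$ contribute, and we take for $\theta$ the product of their annihilators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:module}]
A local system placed in degree $-d$ on a local complete intersection of dimension $d$ is perverse. Since $X$ is affine, Artin vanishing gives $H^i_c(X,\F \otimes (\rho_{\ell^r})_*\FF) = 0$ for $i < d$ and all $r$. Together with Lemma \ref{lem:vanishing}, this proves (i).

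Consider the bounded complexes of $\Lambda$-modules
\[ C_c \, = \, R\Gamma_c(X,\F\otimes \J)^\vee, \qquad C \, = \, R\Gamma(X,\F\otimes\J)^\vee. \]
The Koszul complex of $t_1, \ldots, t_N$ on $\J$ resolves the constant sheaf $\FF$. This gives
\[ C_c \otimes^L_\Lambda \FF \, = \, R\Gamma_c(X,\F)^\vee, \qquad C \otimes^L_\Lambda \FF \, = \, R\Gamma(X,\F)^\vee. \]
These have finite-dimensional cohomology, and the cohomology modules of $C_c$ and $C$ are profinite. By the topological Nakayama lemma, $C_c$ and $C$ are represented by minimal complexes of finite free modules. Their ranks in degree $-i$ are $\dim H^i_c(X,\F)$ and $\dim H^i(X,\F)$, respectively. By (i) we have $C_c = M[d]$, and (ii) follows.

By Artin vanishing, the minimal complex for $C$ is zero in degrees below $-d$. So $H^{-d}(C)$ is a submodule of a free module. Apply Lemma \ref{lem:boundary} to a cover $X'$ which trivializes $\F$. It shows that $H^{-d}(C) \to M$ becomes an isomorphism after inverting $\theta$. Thus $M[\theta^{-1}]$ is torsion-free. For (iii), it remains to prove that $[\gamma]-1$ is injective on $M$ for each nonzero $\gamma \in \Z^N$.

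Write $\gamma = \ell^a m \gamma_0$ with $\gamma_0$ primitive and $m$ prime to $\ell$. Then $[\gamma]-1$ is $([\gamma_0]-1)^{\ell^a}$ times a unit of $\Lambda$. After a change of coordinates we may therefore assume $\gamma = \varepsilon_N$. With $q : T \to T'$ as in Lemma \ref{lem:vanishing}, there is an exact sequence
\[ 0 \longrightarrow q^*\J' \longrightarrow \J \xrightarrow{\ t_N \ } \J \longrightarrow 0. \]
It embeds the cokernel of $t_N$ on $H^d_c(X,\F \otimes \J)$ into $H_c^{d+1}(T', Rq_!\F \otimes \J')$. The sheaf $R^bq_!\F$ is supported in dimension at most $d-b$. This is clear for $b = 0$. For $b = 1$ it holds because a fiber of $q$ either lies in $X$ or meets $X$ in a finite set. For $b = 2$ it is Definition \ref{def:essential}. Lemma \ref{lem:vanishing} on $T'$ now shows that the cokernel is zero. Dually, $t_N$ is injective on $M$.
\end{proof}

\begin{corollary}\label{cor:positive}
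Let $f \neq 0$ be a Laurent polynomial in $d$ variables over any field. Then $e(f) \geq 0$, and the following are equivalent: $e(f) > 0$; the variety $X_f$ is essential; the Newton polytope of $f$ has dimension $d$.
\end{corollary}

\begin{proof}
The irreducible variety \eqref{eq:Xf} is stable under the cocharacter $(w,c) \in \Z^d \times \Z$ if and only if $\langle w,m \rangle = c$ for every exponent $m$ of $f$. This proves the last equivalence. If $X_f$ is stable under a subtorus, it has a factor $\Gm$, and $e(f) = 0$. Otherwise $M$ is torsion-free. It is nonzero because $H_c^{2d}(X_f,\FF) \neq 0$, so its rank $e(f)$ is positive.
\end{proof}

\section{Very affine families}\label{sec:4}

We now let the variety move. The following is our structure theorem for Euler stratifications.

\begin{theorem}\label{thm:family}
Let $\pi : \X \to Z$ be a very affine family over an irreducible Noetherian scheme with generic point $\eta$. Let $\F$ be any local system on $\X$.
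\begin{enumerate}
\item[(i)] The sets $Z_{\leq k}$ are closed. In particular, $\nabla = \{ z \in Z : e(z) < e(\eta) \}$ is closed.
\item[(ii)] Every irreducible component of $\nabla$ has codimension one in $Z$.
\item[(iii)] If $(X_\eta,\F)$ is essential, then $Z \setminus \nabla$ is the largest open set on which all sheaves $R^i\pi_!\F$ are locally constant.
\end{enumerate}
\end{theorem}

Besides Theorem \ref{thm:module}, the proof uses Gabber's affine Lefschetz theorem. Let $S$ be the spectrum of a complete Noetherian local domain. For a point $x$ of an $S$-scheme $Y$ of finite type, lying over $u \in S$, set $\delta(x) = \dim \overline{\{u\}} + \mathrm{trdeg}(\kappa(x)/\kappa(u))$. Let $\pD(Y)$ be the class of bounded constructible complexes $P$ such that $H^i(i_x^!P) = 0$ for all $x$ and all $i < -\delta(x)$. This condition is \'etale local. The next statement is the Verdier dual of \cite[Expos\'e XV, Th\'eor\`eme 1.1.2]{ILO}, for the duality of \cite[Expos\'e XVII]{ILO}.

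\begin{theorem}[Gabber]\label{thm:gabber}
If $g : Y \to Y'$ is an affine morphism between $S$-schemes of finite type, then $Rg_!$ maps $\pD(Y)$ to $\pD(Y')$.
\end{theorem}

We deduce a Hartogs property for the cohomology of the Kummer tower. Its first half is related to Katz's sheaves of perverse origin \cite{Katz}. A similar vanishing of local cohomology is used for $D$-modules in \cite{MH}.

\begin{lemma}\label{lem:hartogs}
Let $S$ be the spectrum of a complete normal local domain of dimension $c \in \{1,2\}$, with algebraically closed residue field and closed point $s$. Let $\pi : \X \to S$ be a very affine family of dimension $d$ with a local system $\F$, and set $\cH = R^d\pi_!(\F \otimes \J)$. The restriction map $\cH_s \to H^0(S \setminus \{s\}, \cH)$ is injective. If $c = 2$, it is bijective.
\end{lemma}

\begin{proof}
The punctured spectrum is nonempty, and for $c = 2$ it is connected. Hence $H^i_s(S,\FF) = 0$ for $i < c$. The same argument applies at points of codimension one, so $\FF[c] \in \pD(S)$. By smooth pullback, $\FF[c+N] \in \pD(T \times S)$.

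Suppose that $P \in \pD(Y)$ and that $i : Y' \to Y$ is the zero locus of one function. The inclusion $j$ of the complement is affine. Theorem \ref{thm:gabber} and the triangle $i_*i^*P[-1] \to j_!j^*P \to P$ show that $i^*P[-1] \in \pD(Y')$. Locally, $\X$ is cut out by $N-d$ functions. We conclude that $\F'[c+d] \in \pD(\X)$ for every local system $\F'$ on $\X$.

Theorem \ref{thm:gabber} for $\pi$ now gives $H^i_s(S,R\pi_!\F') = 0$ for $i < c+d$. Passing to the limit, the same holds for $\F \otimes \J$. By Theorem \ref{thm:module}(i) we have $R\pi_!(\F \otimes \J) = \cH[-d]$. Therefore $H^i_s(S,\cH) = 0$ for $i < c$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
Let $M_z$ be the module of Theorem \ref{thm:module} for $(X_z,\F)$. Suppose that a geometric point over $u$ specializes to one over $z$. Such a specialization is realized by a morphism from a trait to $Z$. Lemma \ref{lem:hartogs} with $c = 1$ shows that the specialization map on $H^d_c(\, \cdot \,, \F \otimes \J)$ is injective. Dually, we obtain a surjection
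\begin{equation}\label{eq:surj}
M_u \longrightarrow M_z .
\end{equation}
Comparing ranks gives $e(z) \leq e(u)$. Since $e$ is constructible, this proves (i).

For (iii), take $u = \eta$ and $z \notin \nabla$. The kernel of \eqref{eq:surj} has rank zero, and it lies in the torsion-free module $M_\eta$. Hence \eqref{eq:surj} is an isomorphism. By Theorem \ref{thm:module}(ii), so are all the maps $H^i_c(X_z,\F) \to H^i_c(X_\eta,\F)$. It follows that all specialization maps of the constructible sheaves $R^i\pi_!\F$ are bijective over $Z \setminus \nabla$, so these sheaves are locally constant there. Conversely, $e$ is constant on any open set where they are locally constant.

For (ii), let $z$ be a generic point of $\nabla$, and suppose that $\dim \mathcal{O}_{Z,z} \geq 2$. Choose a flat local extension of $\mathcal{O}_{Z,z}$ of the same dimension which is complete and has algebraically closed residue field. Pass to a two-dimensional quotient domain, and normalize. This gives a scheme $S$ as in Lemma \ref{lem:hartogs} with $c = 2$, and a map $S \to Z$. The closed point $s$ maps to $z$, and all other points map to $Z \setminus \nabla$. Pull the family back to $S$, and let $\xi$ be the generic point of $S$. We will show that $e(s) = e(\xi)$, which is a contradiction.

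Let $h \in H^d_c(X_\xi,\F \otimes \J)$ be a class which pairs to zero with the torsion submodule of $M_\xi$. It is fixed by the Galois group of a finite separable extension of $\kappa(\xi)$. Replace $S$ by its normalization in that extension. This preserves the assumptions on $S$, and it does not change the map $M_\xi \to M_s$. Now $h$ is a global section of $\iota_*\iota^*\cH$, where $\iota : \{\xi\} \to S$. Since $S$ is normal, the stalks of $\iota_*\iota^*\cH$ embed in its generic stalk. Since the specialization maps of $\cH$ are injective, $\cH$ is a subsheaf of $\iota_*\iota^*\cH$.

For $u \neq s$, the kernel of $M_\xi \to M_u$ is torsion, because $e(u) = e(\xi)$. So $h$ pairs to zero with this kernel, which means that $h$ comes from the stalk of $\cH$ at $u$. Thus $h$ is a section of $\cH$ over $S \setminus \{s\}$. By Lemma \ref{lem:hartogs}, it comes from $\cH_s$. In other words, $h$ pairs to zero with the kernel of $M_\xi \to M_s$. As $h$ was arbitrary, Pontryagin duality shows that this kernel is torsion. Hence $e(s) = e(\xi)$.
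\end{proof}

For constant coefficients, one equality of Euler characteristics controls many covers at once.

\begin{corollary}\label{cor:covers}
Let $\X$ be a very affine family over a trait $S$, with geometric fibers $X_s$ and $X_\eta$. Suppose that $X_\eta$ is essential and that $e(X_s) = e(X_\eta)$.
\begin{enumerate}
\item[(i)] If $\mathcal{Y} \to \X$ is a torsor under a finite group of order invertible on $S$, then the specialization map $H^i_c(Y_s,\Z_\ell) \to H^i_c(Y_\eta,\Z_\ell)$ is an isomorphism for all $i$.
\item[(ii)] If $\X$ is smooth over $S$ and $X_\eta$ is connected, then so is $X_s$. The groups $\pi_1(X_s)$ and $\pi_1(X_\eta)$ have the same maximal prosolvable quotient of order invertible on $S$.
\end{enumerate}
\end{corollary}

\begin{proof}
The Euler characteristic is multiplicative for torsors of order prime to the characteristic; see \cite[Theorem 3.2]{DL} and \cite[\S 2]{Ill}. So Theorem \ref{thm:family}(iii) applies, with $\nabla = \emptyset$, to the direct image of $\FF_\ell$ under $\mathcal{Y} \to \X$. This proves (i) modulo $\ell$. D\'evissage gives it for $\Z/\ell^a$, and hence for $\Z_\ell$.

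In case (ii), relative Poincar\'e duality shows that $H^i(\mathcal{Y},\FF_\ell)$ restricts isomorphically to both geometric fibers. This holds for every prime $\ell$ invertible on $S$, since the hypotheses do not depend on $\ell$. Degree zero gives connectedness. Let $P = \pi_1(\X)$, and let $P'$ be the fundamental group of either geometric fiber. Let $Q \subset P$ be open and normal of invertible index, with preimage $Q' \subset P'$. Degrees zero and one give
\[ P'/Q' \, \simeq \, P/Q \qquad \text{and} \qquad Q'/[Q',Q']Q'^{\ell} \, \simeq \, Q/[Q,Q]Q^\ell . \]
Start from $Q = P$ and repeat $Q \mapsto [Q,Q]Q^\ell$ with varying $\ell$. The resulting quotients are cofinal among the finite solvable quotients of invertible order, both of $P$ and of $P'$.
\end{proof}

\section{Good reduction of hypersurfaces}\label{sec:5}

Let $R$ be any discrete valuation ring in which $\ell$ is invertible, with fraction field $K$ and valuation $v$. Recall the Kummer covers $Y_n$ from \eqref{eq:Yn}.

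\begin{theorem}\label{thm:NOS}
Let $f \in K[x_1^{\pm 1}, \ldots, x_d^{\pm 1}]$ have a Newton polytope of dimension $d$. The following are equivalent.
\begin{enumerate}
\item[(a)] The coefficients of $f$ lie in $R$, and $e(\bar f) = e(f)$.
\item[(b)] The representation $H^i_c(Y_{n,\overline K},\Z_\ell)$ is unramified for all $i$ and all $n$ invertible in $R$.
\item[(c)] The representation $H^d_c(Y_{n,\overline K},\Q_\ell)$ is unramified for all powers $n$ of $\ell$.
\end{enumerate}
In this case, specialization identifies each group in (b) with the corresponding group for $\bar f$.
\end{theorem}

In particular, conditions (b) and (c) do not depend on $\ell$. To go from (c) to (a), we express the Euler characteristic of a special fiber in terms of inertia invariants.

A character $\psi : G \to \overline{\Q}_\ell^{\,*}$ of finite order defines a Kummer sheaf $\cL_\psi$ on $T$. We say that a statement holds for \emph{general} $\psi$ if there is a finite set of nonzero $\gamma \in \Z^N$ such that it holds whenever $\psi(\gamma) \neq 1$ for all of them. Such $\psi$ exist: choose an integer linear form which vanishes on none of the $\gamma$, and reduce it modulo a large power of $\ell$.

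\begin{proposition}\label{prop:invariants}
Let $\X$ be a smooth very affine family of dimension $d$ over a trait, with geometric fibers $X_s$ and $X_\eta$ and inertia group $I$. For general $\psi$, we have
\[ \dim H^d_c(X_\eta,\cL_\psi) \, = \, e(X_\eta) \qquad \text{and} \qquad \dim H^d_c(X_\eta,\cL_\psi)^I \, = \, e(X_s). \]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:boundary} to $X_s$, $X_\eta$ and $\X$, with the modules $V = \Z_\ell[\psi]/\ell^a$ on which $G$ acts through $\psi$. The three elements $\theta$ depend neither on $a$ nor on $\psi$. For general $\psi$ they act by nonzero elements of $\Z_\ell[\psi]$. Passing to the limit over $a$ and inverting $\ell$, we obtain
\begin{equation}\label{eq:clean}
H^*_c(X_s,\cL_\psi) \simeq H^*(X_s,\cL_\psi), \qquad H^*_c(X_\eta,\cL_\psi) \simeq H^*(X_\eta,\cL_\psi),
\end{equation}
and also $H^*_c(X_s,\cL_\psi) \simeq H^*(\X,\cL_\psi)$.

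By Artin vanishing and duality, the groups in \eqref{eq:clean} are concentrated in degree $d$. The character $\psi$ is trivial modulo the maximal ideal of $\Z_\ell[\psi]$, so $\cL_\psi$ has the same Euler characteristic as the constant sheaf. The dimensions in \eqref{eq:clean} are therefore $e(X_s)$ and $e(X_\eta)$.

Since $\X$ is smooth over the trait, purity gives $H^i_{X_s}(\X,\cL_\psi) = H^{i-2}(X_s,\cL_\psi)(-1)$. This vanishes for $i = d$ and $i = d+1$. Consequently,
\[ H^d_c(X_s,\cL_\psi) \, \simeq \, H^d(\X,\cL_\psi) \, \simeq \, H^d(\X \setminus X_s,\cL_\psi) \, \simeq \, H^d(X_\eta,\cL_\psi)^I . \]
The last step uses the Hochschild--Serre spectral sequence and the vanishing of $H^i(X_\eta,\cL_\psi)$ for $i < d$. We conclude with \eqref{eq:clean}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NOS}]
Assume (a). The generic fiber of $\X_f \to \Spec R$ is essential by Corollary \ref{cor:positive}. Over a trait dominating $R$, the scheme \eqref{eq:Yn} is a torsor over $\X_f$ under $\mu_n^{d+1}$. By Corollary \ref{cor:covers}(i), its specialization maps are isomorphisms. Inertia fixes the image of a specialization map. This proves (b) and the last statement. Clearly (b) implies (c).

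Assume (c). This condition is preserved by extensions of discrete valuation rings, and (a) may be checked after such an extension. So we may assume that $\Spec R$ is a trait.

Write $f = \sum_m f_m x^m$. A lower facet of the convex hull of the points $(m,v(f_m))$ provides $w \in \Q^d$ and $c \in \Q$ such that
\[ v(f_m) + \langle w,m \rangle \, \geq \, c \qquad \text{for all } m, \]
with equality on a set of exponents which affinely spans $\Q^d$. After a finite extension of $K$, and after rescaling $v$, there is a point $t = (a,b) \in (K^*)^d \times K^*$ with valuation $\gamma = (w,c) \in \Z^{d+1}$. If $\gamma = 0$, we take $t = 1$. The polynomial $g(x) = b^{-1}f(ax)$ has coefficients in $R$, and the Newton polytope of $\bar g$ has dimension $d$. Proposition \ref{prop:invariants} and Corollary \ref{cor:positive} give
\begin{equation}\label{eq:g}
\dim H^d_c(X_{g,\overline K},\cL_\psi)^I \, = \, e(\bar g) \, > \, 0 \qquad \text{for general } \psi.
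\end{equation}

Translation by $t$ maps $X_g$ onto $X_f$. Kummer sheaves are multiplicative, so
\begin{equation}\label{eq:twist}
H^d_c(X_{f,\overline K},\cL_\psi) \, \simeq \, H^d_c(X_{g,\overline K},\cL_\psi) \otimes (\cL_\psi)_t
\end{equation}
as representations of $I$. By Kummer theory, $I$ acts on the line $(\cL_\psi)_t$ through a character whose image is generated by $\psi(\gamma)$. The left side of \eqref{eq:twist} is a summand of $H^d_c(Y_{n,\overline K},\overline \Q_\ell)$, where $n$ is the order of $\psi$. By (c), it is unramified.

Suppose that $\gamma \neq 0$. Choose a general $\psi$ with $\psi(\gamma) \neq 1$. By \eqref{eq:twist}, the group $I$ acts on $H^d_c(X_{g,\overline K},\cL_\psi)$ through a nontrivial scalar character. This contradicts \eqref{eq:g}. Hence $\gamma = 0$, and $f = g$ has coefficients in $R$. Since $I$ acts trivially, the two dimensions in Proposition \ref{prop:invariants} agree. That is, $e(\bar f) = e(f)$.
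\end{proof}

\section{Case studies}\label{sec:6}

\subsection{Integral Euler discriminants}

For constant coefficients, the function $e$ does not depend on $\ell$. Parts (i) and (ii) of Theorem \ref{thm:family} are local on $Z$, so they then hold even if no prime is invertible on all of $Z$. Let $f$ be a Laurent polynomial with coefficients in $\Z[z_1, \ldots, z_m]$, and let $e^*$ be the generic value of $e$ on $\C^m$. Let $\Delta \in \Z[z]$ be the primitive squarefree equation of the complex Euler discriminant.

\begin{corollary}\label{cor:integral}
There is a squarefree integer $b \geq 1$ such that, for every field $k$ and every $z \in k^m$,
\[ e(z) \, = \, e^* \quad \Longleftrightarrow \quad b \cdot \Delta(z) \neq 0 \ \text{ in } k. \]
In particular, if one point in characteristic $p$ has $e(z) = e^*$, then the Euler discriminant in characteristic $p$ is the zero set of $\Delta$ modulo $p$.
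\end{corollary}

\begin{proof}
The set $\nabla \subset \Spec \Z[z]$ is closed of pure codimension one, and $\Z[z]$ is factorial. So $\nabla$ is the zero set of a squarefree polynomial. Its primitive part is $\pm\Delta$, and $b$ is its content.
\end{proof}

The factor $b$ is needed. For $f = z + x_1^p + x_2$ and $z \neq 0$, we have $e(f) = p$ in characteristic zero and $e(f) = 1$ in characteristic $p$.

\subsection{Smooth hypersurfaces}

Let $F(x_0, \ldots, x_d)$ be a form of degree at least two. Call $F$ \emph{transversal} if it is nonzero at the coordinate points of $\mathbb{P}^d$ and cuts out a smooth hypersurface in every coordinate subspace of positive dimension, including $\mathbb{P}^d$ itself.

\begin{corollary}\label{cor:smooth}
Let $F$ be a transversal form over $K$, and let $f = F(1,x_1, \ldots, x_d)$. Then $F$ has coefficients in $R$ and transversal reduction if and only if $H^d_c(Y_{n,\overline K},\Q_\ell)$ is unramified for all powers $n$ of $\ell$.
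\end{corollary}

\begin{proof}
Consider the universal form of the given degree over $\Z$. In every characteristic, transversality is the nonvanishing of the product $E$ of the integral discriminants of the restrictions of $F$ to the coordinate subspaces \cite{Dem}. Over $\C$, the zero set of $E$ is that of the principal $A$-determinant. This is the Euler discriminant, by \cite[Theorem 13]{ABB} or \cite{Est}.

By Bertini's theorem, transversal forms exist in every characteristic, so $E$ is primitive. On the set $\{E \neq 0\}$ the function $e$ is constant, by inclusion and exclusion over smooth proper families. Corollary \ref{cor:integral} now shows that $b = 1$. So over any field, $e(f) = e^*$ if and only if $F$ is transversal. The claim follows from Theorem \ref{thm:NOS}.
\end{proof}

For ternary quadrics, this proves the statements in Example \ref{ex:conics}.

\subsection{Lifting Euler strata}

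Purity over singular bases can be applied repeatedly. Let $f$ be as in Corollary \ref{cor:integral}, and let $Z = \Spec \Z[z_1, \ldots, z_m]$.

\begin{corollary}
For $0 < k \leq e^*$, every irreducible component of $Z_{\leq k}$ has codimension at most $e^*-k$. Suppose that $z \in Z_k(\overline{\FF}_p)$, and that the fiber of $Z_k$ over $p$ has dimension $m - (e^*-k)$ at $z$. Then $z$ lifts to a point of $Z_k$ in characteristic zero. The $\ell$-adic Betti numbers of $X_z$ equal those of the lift, so they do not depend on $\ell \neq p$.
\end{corollary}

\begin{proof}
Let $W$ be a component of $Z_{\leq k}$. If $W \neq Z$, then $W$ lies in a component $Z'$ of $\nabla$. By Theorem \ref{thm:family}(ii), $Z'$ has codimension one, and the generic value of $e$ on $Z'$ is less than $e^*$. Repeat the argument with $Z'$ in place of $Z$. We reach $W$ after at most $e^*-k$ steps.

A component $W$ through $z$ thus has dimension at least $m+1-(e^*-k)$. It cannot lie in the fiber over $p$, so it is flat over $\Z$. Hence $z$ extends to a point of $W$ with values in a discrete valuation ring of mixed characteristic. This point lies in $Z_k$, which is open in $Z_{\leq k}$. Now apply Corollaries \ref{cor:positive} and \ref{cor:covers}(i).
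\end{proof}

\subsection{Feynman integrals}

An Euler integral with integrand $f^{\nu_0}x_1^{\nu_1} \cdots x_d^{\nu_d}$ is a period of the cohomology of a rank one complex local system on $X_f$. For Feynman integrals, $f$ is the graph polynomial and the exponents are often resonant. The results of \cite{MH} concern generic exponents. We remove that restriction from the statement about local constancy.

\begin{corollary}
Let $Z$ be a complex variety, and let $\cL$ be any complex local system of finite rank on $\X_f(\C)$. On each Euler stratum $Z_k$ with $k > 0$, all sheaves $R^i\pi_!\cL$ are locally constant.
\end{corollary}

\begin{proof}
The local system has a free model over a finitely generated subring $A \subset \C$. For two fibers over $Z_k$, the cone of a specialization map on $R\Gamma_c$ is a perfect complex of $A$-modules. It suffices to show that it is acyclic modulo each maximal ideal $\mathfrak m$ of $A$. The field $A/\mathfrak m$ is finite, so the reduction of $\cL$ is an \'etale local system. Over $\C$, its signed Euler characteristic on each fiber is $k$ times its rank. By Corollary \ref{cor:positive}, we may apply Theorem \ref{thm:family}(iii) to each irreducible component of $Z_k$. The comparison theorem finishes the proof.
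\end{proof}

Thus, when $e^* > 0$, no twisted cohomology group of $X_f$ degenerates outside the Euler discriminant. This answers the cohomological form of the comparison question in \cite[Section 7, Problem 8]{TW}. We make no claim about Whitney regularity.

\begin{example}
The bubble graph has $f = (1-m_1x_1-m_2x_2)(x_1+x_2) + s\,x_1x_2$. By \cite[Section 6.3]{TW}, its complex Euler discriminant is
\[ \Delta \, = \, m_1m_2s\,\big((s-m_1-m_2)^2 - 4m_1m_2\big). \]
In every characteristic, a general member is a smooth conic which meets the coordinate triangle in five points. Hence $e^* = 3$ and $b = 1$, and $\Delta$ is the Euler discriminant over every field.
\end{example}

\subsection{Exponential sums}

Here is a wildly ramified case. Let $Z$ be an irreducible variety over a finite field of characteristic $p$, and let $g$ be a Laurent polynomial in $d$ variables with coefficients in $\mathcal{O}(Z)$. Assume that the exponents of $g$ span $\Q^d$ and that none of them lies in $p\Z^d$. Let $\F$ be the reduction modulo $\ell$ of the Artin--Schreier sheaf of $g$ on $\X = \Gm^d \times Z$. For a closed point $z$, the number $e(z)$ is, up to sign, the degree of the $L$-function of the exponential sums of $g(\cdot,z)$. Degree means degree of the numerator minus degree of the denominator.

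The generic fiber is an essential pair. To see this, choose coordinates in which the subtorus $H$ is the last factor, and write $g = \sum_j g_j x_d^j$. If $\F$ were trivial on the geometric generic $H$-orbit, we would have $\sum_{a \geq 0} g_{jp^a}^{1/p^a} = 0$ for every $j$ prime to $p$. Since the exponents span, one of these sums has a nonzero term. Its last nonzero term has $a \geq 1$, and the corresponding $g_{jp^a}$ is a $p$-th power. This would give an exponent of $g$ in $p\Z^d$.

Theorem \ref{thm:family} therefore applies. The degree of the $L$-function differs from its generic value exactly along a hypersurface of $Z$, possibly empty, and all cohomology sheaves are locally constant off that hypersurface. No member of the family needs to be nondegenerate in the sense of \cite{AS}.

\section{Future directions}

We list four questions which our arguments leave open.
\begin{enumerate}
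\item Suppose that $K$ is a finite extension of $\Q_p$ and that condition (a) of Theorem \ref{thm:NOS} holds. Is $H^*_c(X_{f,\overline K},\Q_p)$ crystalline?
\item Does Corollary \ref{cor:covers}(ii) hold for the full prime-to-$p$ fundamental group? Our proof lifts covers one abelian step at a time, so it does not reach simple quotients.
\item For a given $f$, the proof of Theorem \ref{thm:NOS} uses condition (c) for a single large $n$. Find an explicit bound for this $n$.
\item Extend the algorithms of \cite{TW} so that they also compute the integer $b$ of Corollary \ref{cor:integral}.
\end{enumerate}

\end{document}
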